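\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin = 1.3in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\cs}{\mathbin{\#}}
\newcommand{\So}{\Sigma^{\circ}}

\title{Doubled Arcs and Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McDonald's theorem that infinitely many homology
3-spheres embed smoothly in a homology 4-sphere but in no homotopy 4-sphere.
From an embedding in a homotopy sphere we assemble a single simply connected
definite 4-manifold, which a theorem of Taubes forbids.
\end{abstract}

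\maketitle

\section{Introduction}

Deciding which closed 3-manifolds embed smoothly in $S^4$ is an old problem
\cite[Problem 3.20]{kirby}. Most of the available obstructions see only the
homology of the ambient manifold, which led Budney and Burton to ask the
following.

\begin{Ques}\cite[Question 8.3]{BB}
Can a 3-manifold embed smoothly in some homology 4-sphere without embedding
smoothly in $S^4$?
\end{Ques}

McDonald showed that it can. The purpose of this paper is to give a simpler
proof of his theorem:

\begin{Thm}[McDonald \cite{mcdonald}]\label{mainthm}
Infinitely many integer homology 3-spheres embed smoothly in an integer
homology 4-sphere, yet embed smoothly in no homotopy 4-sphere.
\end{Thm}

McDonald's examples $Y$ are double branched covers of cross sections of a spun
torus knot; he has since shown that they also embed in $S^2\times S^2$
\cite{mcdonald2}. Each comes with a definite cobordism $W$ from
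$P\cs\overline{P}$, where $P$ is the Poincar\'e sphere. If $Y$ lies in a
homotopy sphere, then $W$ can be capped off with either complementary region,
and McDonald observes that the two resulting fundamental groups have trivial
pushout over $\pi_1(W)$. He reaches a contradiction using an
$\mathrm{SU}(2)$ strengthening of a theorem of Taubes, a case analysis of the
quotients of $\mathrm{SL}_2(\mathbb{F}_5)$, and the normal form theorem for
amalgamated products. The examples are told apart by volume, after a computer
verification of hyperbolicity.

We keep the idea of the cobordism and of the pushout, both of which are
McDonald's. Our contribution is to notice that the pushout is itself the
fundamental group of a definite 4-manifold with the same boundary: glue the two
capped cobordisms along half of their boundaries. Taubes' theorem then applies
in its original form, with no representations and no cases. Since this uses
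nothing about the group $\pi_1(P)$, we may replace $P$ by a connected sum of
copies of $P$, and infinitely many examples follow by counting generators. We
also build $W$ directly, without knotted surfaces or branched covers.

Throughout, manifolds are smooth, compact and oriented, embeddings are smooth,
corners are rounded, and homology has integer coefficients. The paper is
organized as follows.

In Section 2, we state Taubes' theorem, the only deep result the proof uses,
and derive our embedding obstruction from it.

In Section 3, we construct the examples by surgery on doubled arcs.

In Section 4, we check that the trace of the surgery satisfies the hypotheses of
the obstruction, and prove Theorem \ref{mainthm}.

\section{The Input from Gauge Theory}

Taubes credits the following consequence of his work on periodic ends to
Akbulut.

\begin{Thm}\cite[Proposition 1.7]{taubes}\label{thm:taubes}
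Suppose that a homology 3-sphere $\Sigma$ bounds a simply connected 4-manifold
whose intersection form is definite and not diagonalizable over $\mathbb{Z}$.
Then $\Sigma\cs\overline{\Sigma}$ bounds no simply connected 4-manifold with
definite intersection form.
\end{Thm}

This is not in itself an obstruction to embedding: it applies to $P$, and
$P\cs\overline{P}$ embeds in $S^4$ because punctured $P$ does \cite{zeeman}.
Auckly \cite{auckly} combined it with cobordisms from
$\Sigma\cs\overline{\Sigma}$ to obstruct surgery descriptions. Its use for
embeddings is due to Donald \cite[Corollary 3.52]{donald}, who required a
simply connected definite cobordism. Like McDonald, we use cobordisms with
fundamental group $\pi_1(\Sigma)$ instead.

Let $\So$ be the complement of an open ball in a homology sphere $\Sigma$. Fix
$p\in\partial\So$ and put $G=\pi_1(\So,p)\cong\pi_1(\Sigma)$. We regard
$\Sigma\cs\overline{\Sigma}$ as the double $\So_+\cup\So_-$ of $\So$, so that
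both halves are identified with $\So$ and both contain $p$.

\begin{Def}\label{def:fold}
A connected cobordism $W$ from $\Sigma\cs\overline{\Sigma}$ to a homology
sphere $Y$ is a {\bf folding cobordism} if
\begin{enumerate}
\item[(a)] the inclusions of $\So_+$ and $\So_-$ induce one and the same
isomorphism $G\to\pi_1(W,p)$, and
\item[(b)] the inclusion of $Y$ induces a surjection $\pi_1(Y)\to\pi_1(W)$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:obstruction}
Let $\Sigma$ be as in Theorem \ref{thm:taubes}. If there is a definite folding
cobordism $W$ from $\Sigma\cs\overline{\Sigma}$ to $Y$, then $Y$ embeds in no
homotopy 4-sphere.
\end{Prop}

\begin{proof}
Suppose that $Y$ lies in a homotopy sphere $S$. Then $S=X_1\cup_Y X_2$, where
$X_1$ and $X_2$ are homology balls by Mayer--Vietoris. Take two copies $W_1$,
$W_2$ of $W$ and form
\[
M \;=\; X_1\cup_Y W_1\cup_{\So} W_2\cup_Y X_2 ,
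\]
where the middle gluing identifies $\So_+\subset\partial W_1$ with
$\So_-\subset\partial W_2$ by the identity of $\So$. The two unused halves form
the boundary, so $\partial M\cong\Sigma\cs\overline{\Sigma}$. We show that $M$
is definite and simply connected, contradicting Theorem \ref{thm:taubes}.

The halves $\So_\pm$ are oppositely oriented, so $M$ has an orientation that
restricts to the given one on both copies of $W$. The groups $H_1$ and $H_2$
vanish for $X_1$, $X_2$, $Y$ and $\So$. By Mayer--Vietoris, the intersection
form of $M$ is therefore the orthogonal sum of two copies of that of $W$, and
is definite.

The two copies of $p$ are identified in $M$, and we take this as the base
point. Fix a path in $W$ from $p$ to a base point of $Y$. Using this path and
its two copies, the inclusions give homomorphisms
\[
\iota\colon\pi_1(Y)\to\pi_1(W),\qquad
f_i\colon\pi_1(W)=\pi_1(W_i)\to\pi_1(M),\qquad
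\varphi_i\colon\pi_1(X_i)\to\pi_1(M),
\]
and the composite of $\pi_1(Y)\to\pi_1(X_i)$ with $\varphi_i$ is
$f_i\circ\iota$. By (a), any element of $\pi_1(W)$ is represented by a loop in
$\So_+$ and also by the same loop in $\So_-$. The middle gluing identifies the
first of these loops in $W_1$ with the second in $W_2$, so $f_1=f_2$. Thus
$\varphi_1$ and $\varphi_2$ agree on $\pi_1(Y)$, and by Seifert--van Kampen
both factor through $\pi_1(X_1\cup_Y X_2)=\pi_1(S)=1$. So the $\varphi_i$ are
trivial, and since $\iota$ is onto by (b), the $f_i$ are trivial too. By
Seifert--van Kampen again, the images of these four maps generate $\pi_1(M)$.
Hence $\pi_1(M)=1$.
\end{proof}

\section{Doubled arcs and cobordisms}

Let $\Sigma$ be any homology sphere. The double $\Sigma\cs\overline{\Sigma}$ is
the boundary of the homology ball $B=\So\times[-1,1]$. Its fundamental group is
$G*G$, and for $g\in G$ we write $g^{\pm}$ for the copy of $g$ carried by
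$\So_\pm$.

\begin{Def}\label{def:link}
A link $L=K_1\cup\dots\cup K_k$ in $\partial B$ is a {\bf folding link} if its
components bound disjoint embedded discs $D_i\subset B$, and there are
generators $g_1,\dots,g_k$ of $G$ (repetitions allowed) such that $K_i$ is
freely homotopic in $\partial B$ to $g_i^+(g_i^-)^{-1}$.
\end{Def}

\begin{Ex}\label{ex:arcs}
Every $\Sigma$ has a folding link. Choose loops at $p$ representing generators
$g_1,\dots,g_k$ of $G$, and perturb them to disjoint properly embedded arcs
$a_1,\dots,a_k\subset\So$ with endpoints near $p$. The discs
$D_i=a_i\times[-1,1]$ are disjoint. The boundary of $D_i$ runs along $a_i$ in
$\So_+$ and back along $a_i$ in $\So_-$, so it represents
$g_i^+(g_i^-)^{-1}$.
\end{Ex}

Given a folding link $L$, attach a $(-1)$-framed 2-handle to
$\partial B\times[0,1]$ along each $K_i\times\{1\}$. This gives a cobordism
$W_L$ from $\Sigma\cs\overline{\Sigma}$ to a 3-manifold $Y_L$. These manifolds
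will be our examples.

\section{The Proof}

The two lemmas below are the counterparts for $W_L$ of the lemmas on symmetric
unions in \cite[Section 4]{mcdonald}, where definiteness is also read off from
disjoint spheres.

\subsection{Definiteness and the homology ball}

\begin{Lem}\label{lem:def}
The cobordism $W_L$ is negative definite, and $Y_L$ is a homology sphere that
embeds in a homology 4-sphere.
\end{Lem}

\begin{proof}
The manifold $Z=B\cup W_L$ is a homology ball with $k$ 2-handles attached. Its
reduced homology is thus $\mathbb{Z}^k$, concentrated in degree two, with a
basis of disjoint spheres formed from the discs $D_i$ and the cores of the
handles. A disc in a homology ball induces the zero framing on its boundary, so
each sphere has self-intersection $-1$. By Mayer--Vietoris, $W_L$ has the same
intersection form as $Z$, so it is negative definite.

Blowing down the spheres gives $Z\cong A\cs k\,\overline{\mathbb{CP}}{}^2$,
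where $\partial A=Y_L$. The spheres generate the reduced homology of $Z$, so
$A$ is a homology ball. Hence $Y_L$ is a homology sphere, and the double of $A$
is a homology 4-sphere containing it.
\end{proof}

\subsection{The fundamental group condition}

\begin{Lem}\label{lem:gp}
The cobordism $W_L$ is a folding cobordism.
\end{Lem}

\begin{proof}
The handles impose the relations $g_i^+=g_i^-$ on $G*G$. Since the $g_i$
generate $G$, the quotient is $G$, with $g^+$ and $g^-$ both mapping to $g$ for
every $g\in G$. This is (a). Turned upside down, $W_L$ is $Y_L\times[0,1]$ with
2-handles attached, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $n\geq1$, let $\Sigma_n$ be the connected sum of $n$ copies of $P$. It
bounds the boundary sum of $n$ copies of the $E_8$ plumbing. This manifold is
simply connected, and its form is definite, unimodular and even, hence not
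diagonalizable. So Theorem \ref{thm:taubes} applies to $\Sigma_n$.

Take a folding link $L$ for $\Sigma_n$ as in Example \ref{ex:arcs}, and set
$Y_n=Y_L$. By Lemma \ref{lem:def}, $Y_n$ is a homology sphere that embeds in a
homology 4-sphere. By Lemmas \ref{lem:def} and \ref{lem:gp} and Proposition
\ref{prop:obstruction}, it embeds in no homotopy 4-sphere.

Finally, $\pi_1(Y_n)$ surjects onto $\pi_1(W_L)\cong\pi_1(\Sigma_n)$, a free
product of $n$ nontrivial groups. By Grushko's theorem, $\pi_1(Y_n)$ needs at
least $n$ generators. Each $\pi_1(Y_n)$ is finitely generated, so there are
infinitely many distinct manifolds among the $Y_n$.
\end{proof}

\begin{Rem}
The family in \cite{mcdonald} has two features beyond the statement of Theorem
\ref{mainthm}: its members are hyperbolic, and all lie in one homology sphere,
the spin $\partial(P^\circ\times D^2)$ of $P$. Both can be arranged here by
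standard arguments.

Take $\Sigma=P$. Every link in a closed oriented 3-manifold is concordant to
one with hyperbolic exterior \cite{myers}. Concordance preserves Definition
\ref{def:link}, so there is a folding link $L$ with hyperbolic exterior.
Replacing each disc $D_i$ by $m$ parallel copies gives a folding link $L(m)$,
so $Y_{L(m)}$ embeds in no homotopy sphere. This manifold is $-1/m$ surgery on
each component of $L$. By Thurston's Dehn surgery theorem \cite{thurston}, it
is hyperbolic for large $m$, with closed geodesics whose lengths tend to zero
as $m\to\infty$. By Mostow rigidity, the even values of $m$ then give
infinitely many distinct manifolds.

For the embedding, view $B$ as the exterior of the discs $D_i$ together with
2-handles whose cocores are the $D_i$. The boundary of this exterior is
$0$-surgery on $L$, and the handles are attached along $0$-framed meridians of
$L$. Changing their framings to $m$ gives a 4-manifold $A_m$, and slam dunks
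\cite[Section 5.3]{GS} show that $\partial A_m=Y_{L(m)}$. Framings of a
5-dimensional 2-handle are classified by $\pi_1(\mathrm{SO}(3))=\mathbb{Z}/2$,
so $A_m\times I\cong B\times I$ for even $m$. For these $m$, the manifold
$Y_{L(m)}$ embeds in $\partial(B\times I)=\partial(P^\circ\times D^2)$.
\end{Rem}

\end{document}
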